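\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{exE}{Example E}
\newtheorem*{cited}{Theorem}

\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\lipa}{\operatorname{lip}_a}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sob}{(S_{1,1}^{\varrho})}
\newcommand{\Slin}{(S_{1,1}^{\mathrm{lin}})}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Sobolev inequalities and controlled coarse homology without doubling, and optimal weights for groups}

\textbf{Abstract.}
Koivisto characterised a weighted Sobolev inequality by the vanishing of a fundamental class in controlled coarse homology, assuming quasiconvexity, uniformity of the measure and a local Poincar\'e inequality. We prove this characterisation without any uniformity or doubling condition on the measure. A quantitative form of it holds in every complete metric measure space, with no Poincar\'e inequality, and gives the exact Sobolev constant. We also find the optimal weight whenever a linear weight is admissible. As an application, we determine for every infinite finitely generated group the control functions for which its fundamental class vanishes. \\

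\textbf{Mathematics subject classification (2020):} Primary 53C23, 46E36; Secondary 51F30, 20F65 \\

\textbf{Key words:} Controlled coarse homology, Sobolev inequalities, isoperimetric profile inside balls.

\section{Introduction}

Throughout, $(X,d,\mu)$ is a \emph{metric measure space}: $\mu$ is a Borel regular outer measure on the metric space $(X,d)$, positive and finite on open balls. Such a space is separable. We fix $o\in X$ and put $|x|=d(o,x)$. A \emph{control function} is a non-decreasing $\varrho\colon[0,\infty)\to[1,\infty)$ with $\varrho(0)=1$ such that for each $s>0$ there are constants $L(s)$ and $M(s)$ with
\begin{equation}\label{control}
\varrho(t+s)\le L(s)\varrho(t),\qquad \varrho(st)\le M(s)\varrho(t)\qquad (t\ge0).
\end{equation}
Let $N_b^{1,1}(X)$ consist of the boundedly supported functions in the Newton--Sobolev space, and let $|\nabla u|$ be the minimal $1$-weak upper gradient of $u$; see \cite{HKST}. Denote by $C_S^\varrho\in(0,\infty]$ the least constant such that
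\[
\int_X|u|\,d\mu\le C_S^\varrho\int_X|\nabla u|(x)\,\varrho(|x|)\,d\mu(x)\qquad\text{for all } u\in N_b^{1,1}(X).
\]
We say that $X$ satisfies $\Sob$ if $C_S^\varrho<\infty$. For $\varrho(t)=1+t$ we write $\Slin$.

How much regularity is needed to read $\Sob$ from homology? For discrete quasi-geodesic spaces $\Gamma$ of bounded geometry, Nowak and \v{S}pakula \cite[Theorem 4.2]{NS} showed that the discrete form of $\Sob$ is equivalent to the vanishing of the class $[\Gamma]$ in their controlled coarse homology $H_0^\varrho(\Gamma)$. The case $\varrho\equiv1$ is due to Block and Weinberger \cite{BW}. Koivisto \cite[Theorem A]{K} proved that $\Sob$ is equivalent to $[\Gamma]=0$ for the quasi-lattices $\Gamma\subseteq X$, provided that $X$ is quasiconvex, uniform, and supports a local weak $(1,1)$-Poincar\'e inequality. Recently, Okuda and Shioya \cite{OS1} defined a weighted homology for large-scale doubling spaces, and in \cite[Corollary 5.7]{OS2} they extended the theorem of Nowak and \v{S}pakula to discrete spaces of bounded geometry in which nearby points have comparable masses. Combined with the discretisation in \cite[Section 3]{K}, this allows uniformity to be relaxed to local doubling. Their chains need not form a complex when nearby masses are not comparable \cite[Remark 4.3]{OS2}.

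We use a complex that is defined for every net $\Gamma$ in every metric measure space. Its homology $H_*^\varrho(\Gamma,\mu)$ has a fundamental class $[\mu]$ in degree zero. The number $\Fill^\varrho(\Gamma,r)$ is the infimal norm of a $1$-chain of propagation at most $r$ that bounds the fundamental cycle; see Section \ref{hom}. For uniform $\mu$ the complex is that of Nowak and \v{S}pakula, and $[\mu]=0$ if and only if $[\Gamma]=0$. Our main result is as follows.

\begin{thmA}
Let $(X,d,\mu)$ be a metric measure space and $\varrho$ a control function.
\begin{enumerate}
\item[(1)] If $X$ satisfies $\Sob$, then $[\mu]=0$ in $H_0^\varrho(\Gamma,\mu)$ for every $\varepsilon$-net $\Gamma$. More precisely,
\[
\Fill^\varrho(\Gamma,r)\le\frac12+\frac{C_S^\varrho}{r-2\varepsilon}\qquad\text{for all } r>2\varepsilon.
\]
\item[(2)] Suppose that $X$ has a quasi-lattice and supports a large-scale Poincar\'e inequality. Then $X$ satisfies $\Sob$ if and only if $[\mu]=0$ in $H_0^\varrho(\Gamma,\mu)$ for one, equivalently every, net $\Gamma$.
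\item[(3)] Suppose that $X$ is complete. If $\Gamma_r$ are $\varepsilon_r$-nets with $\varepsilon_r/r\to0$ as $r\to0$, then
\[
C_S^\varrho=\lim_{r\to0}\,r\Fill^\varrho(\Gamma_r,r)\quad\text{in }(0,\infty].
\]
In particular, $X$ satisfies $\Sob$ if and only if $\Fill^\varrho(\Gamma_r,r)=O(1/r)$ as $r\to0$.
\end{enumerate}
\end{thmA}

The proof is in Section \ref{disc}; here is the terminology. A \emph{quasi-lattice} is a set $\Lambda\subseteq X$ such that the balls $B(p,D)$, $p\in\Lambda$, cover $X$ for some $D$, and $N(R):=\sup_{z\in X}\#(\Lambda\cap B(z,R))$ is finite for every $R$. The space supports a \emph{large-scale Poincar\'e inequality} if for every sufficiently large $R$ there are $C_R$ and $R'$ with
\begin{equation}\label{P}\tag{$P$}
\int_{B(z,R)}|u-u_{B(z,R)}|\,d\mu\le C_R\int_{B(z,R')}|\nabla u|\,d\mu
\end{equation}
for all $z\in X$ and $u\in N_b^{1,1}(X)$, where $u_A$ is the mean of $u$ over $A$. In the hypotheses of \cite{K}, \emph{quasiconvex} means that for some $Q$ any $x,y$ are joined by a path of length at most $Qd(x,y)$. \emph{Uniform} means that for each $r$ the measures $\mu(B(z,r))$ are bounded away from $0$ and $\infty$. This implies \emph{local doubling}, that is, $\mu(B(z,2r))\le C(r)\mu(B(z,r))$ for all $z$ and $r$. The \emph{local weak $(1,1)$-Poincar\'e inequality} asks for $C_P,R_P>0$ and $\tau\ge1$ such that, for $r\le R_P$, the mean of $|u-u_{B(z,r)}|$ over $B(z,r)$ is at most $C_Pr$ times the mean of $|\nabla u|$ over $B(z,\tau r)$.

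These hypotheses imply those of part (2) by Lemma \ref{chaining}, so part (2) contains \cite[Theorem A]{K}. It also covers spaces such as $(\R,e^{x^3}dx)$, which are not doubling at any scale. Part (1) removes both quasiconvexity and uniformity from \cite[Theorem B]{K}. Without a Poincar\'e inequality, vanishing alone does not imply $\Sob$ (Remark \ref{needed}), and part (3) identifies exactly what is missing. It needs neither a quasi-lattice nor local compactness. Its closest relatives known to us are the continuous max-flow min-cut theorem \cite{Strang} and the description of the Cheeger constant by Minkowski content \cite{ADG}.

Our second result says which control functions occur. Let $J(R)\in(0,\infty]$ be the least constant such that
\[
\int_X|u|\,d\mu\le J(R)\int_X|\nabla u|\,d\mu
\]
for all $u\in N_b^{1,1}(X)$ vanishing outside $B(o,R)$. This is a pointed version of Tessera's isoperimetric profile inside balls \cite{T}. Clearly $J\le C_S^\varrho\,\varrho$, so $\Sob$ forces $J=O(\varrho)$. Put
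\[
\kappa_0=\max_{\lambda>1}\frac{\log\lambda}{\lambda+1}=0.278\ldots
\]

\begin{thmB}
Let $(X,d,\mu)$ be a metric measure space.
\begin{enumerate}
\item[(1)] If $X$ satisfies $\Slin$, then there is $C>0$ such that
\begin{equation}\label{best}
\int_X|u|\,d\mu\le C\int_X|\nabla u|(x)\,J\big(C(1+|x|)\big)\,d\mu(x)\qquad\text{for all }u\in N_b^{1,1}(X).
\end{equation}
Consequently, $X$ satisfies $\Sob$ for a control function $\varrho$ if and only if $J=O(\varrho)$.
\item[(2)] If $\limsup_{R\to\infty}J(R)/R<\kappa_0$, then $X$ satisfies $\Slin$. This can fail when the upper limit equals $\kappa_0$.
\end{enumerate}
In particular, if $\varrho(t)=o(t)$, then $\Sob$ is equivalent to $J=O(\varrho)$ in every metric measure space.
\end{thmB}

Thus for sublinear $\varrho$ the unweighted condition $J=O(\varrho)$ can be added to the equivalences in Theorem A. Theorem B is proved in Section \ref{weight}.

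We turn to applications. In the spirit of \cite{OS1}, call $(X,d,\mu)$ and $(X',d',\mu')$ \emph{measured quasi-isometric} if there are a quasi-isometry $f\colon X\to X'$ and a Borel measure $\pi$ on $X\times X'$ with two properties: $d'(f(z),z')$ is bounded for $(z,z')$ in the support of $\pi$, and the marginals of $\pi$ are comparable to $\mu$ and $\mu'$. Comparable means equal up to multiplicative constants.

\begin{corC}
Let $X$ and $X'$ be measured quasi-isometric. Suppose that $X'$ has a quasi-lattice and supports a large-scale Poincar\'e inequality. If $X$ satisfies $\Sob$, then so does $X'$.
\end{corC}
\begin{proof}
Apply Theorem A(1) to $X$, then Lemma \ref{transport}, and then Theorem A(2) to $X'$.
\end{proof}

Next, let $G$ be an infinite group with the word metric of a finite symmetric generating set $S\not\ni e$, and let $o=e$. For finite $F\subseteq G$ let $\partial F$ be the set of pairs $(x,y)\in F\times(G\setminus F)$ with $d(x,y)=1$, and put
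\[
J_G(R)=\max\Big\{\frac{\#F}{\#\partial F}\colon\ \emptyset\ne F\subseteq\overline B(e,R)\Big\}.
\]
This is essentially the inverse of the isodiametric profile. \.{Z}uk \cite{Zuk} proved a linearly weighted isoperimetric inequality for every such $G$. In homological terms, $[G]=0$ in $H_0^\varrho(G)$ for $\varrho(t)=1+t$ \cite[Theorem 3.1]{NS}. Smaller weights for particular groups come from Erschler's work \cite{E}, and the isodiametric profile serves as an obstruction to vanishing in \cite[Section 5]{NS}. We show that it is the only obstruction.

\begin{thmD}
For every infinite finitely generated group $G$ and every control function $\varrho$,
\[
[G]=0\ \text{ in } H_0^\varrho(G)\quad\Longleftrightarrow\quad J_G=O(\varrho).
\]
Moreover, there is $C>0$ such that every finite $F\subseteq G$ satisfies
\[
\#F\le C\sum_{(x,y)\in\partial F}J_G\big(C(1+|x|)\big).
\]
This weight is optimal up to the constants: if $w$ is non-decreasing and $\#F\le\sum_{(x,y)\in\partial F}w(|x|)$ for all finite $F$, then $w\ge J_G$.
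\end{thmD}
\begin{proof}
Let $X$ be the Cayley graph with edges of length one and the length measure. It is geodesic and uniform, and $G$ is a $1$-net in it. Newton--Sobolev functions are absolutely continuous on each edge, so their oscillation on a ball $B$ is at most $\int_B|\nabla u|\,d\mu$. This gives the local Poincar\'e inequality. By Theorem A(2), Lemma \ref{chaining} and Remark \ref{compare}, $[G]=0$ in $H_0^\varrho(G)$ if and only if $X$ satisfies $\Sob$. In particular, $X$ satisfies $\Slin$ by \cite[Theorem 3.1]{NS}.

Let $u_F$ be the extension of the characteristic function of $F$ that is linear on edges. Then $\int u_F\,d\mu=\frac12\#S\,\#F\ge\#F$ and $\int|\nabla u_F|\,d\mu=\#\partial F$, so $J_G(R)\le J(R+1)$. Conversely, let $u$ vanish outside $B(e,R)$. Applying the definition of $J_G$ to the sets $\{x\in G\colon|u(x)|>t\}$ and integrating in $t$ gives $\sum_{x\in G}|u(x)|\le J_G(R)\int|\nabla u|\,d\mu$. Also,
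\[
\int_X|u|\,d\mu\le\#S\sum_{x\in G}|u(x)|+\int_X|\nabla u|\,d\mu .
\]
Since $J_G\ge1/\#S$, we get $J\le2\,\#S\,J_G$. The equivalence now follows from Theorem B(1), and the isoperimetric inequality from \eqref{best} with $u=u_F$. For the last assertion take $F\subseteq\overline B(e,R)$.
\end{proof}

\begin{exE}
Let $G=\Z\wr\Z^\ell$ with $\ell\ge1$. Then $[G]=0$ in $H_0^\varrho(G)$ if and only if $t^{1/(\ell+1)}=O(\varrho(t))$.
\end{exE}
\begin{proof}
Write the elements as $(f,p)$ with $f\colon\Z^\ell\to\Z$ finitely supported and $p\in\Z^\ell$. A generator changes either $f(p)$ or one coordinate of $p$ by $\pm1$. By Theorem D it suffices to show that $J_G(R)$ is comparable to $R^{1/(\ell+1)}$ for $R\ge1$. Let $Q_k=\{0,\dots,k-1\}^\ell$. The set $F$ of all $(f,p)$ with $p\in Q_k$, $\operatorname{supp}f\subseteq Q_k$ and $0\le f<k$ lies in $\overline B(e,C_\ell k^{\ell+1})$ and has $\#F/\#\partial F=k/(2\ell+2)$. This is the lower bound.

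For the upper bound we translate sets, as in \cite{CSC}. Let $F\subseteq\overline B(e,R)$ and $k=\lceil(8R)^{1/(\ell+1)}\rceil$. For $i\in Q_k$ put $E_i=\{(f,p)\in F\colon|f(p+i)|\ge k/2\}$. As $\sum_q|f(q)|\le R$ on $F$, we have $\sum_i\#E_i\le(2R/k)\#F$. Hence $\#E_i\le\#F/4$ for some $i$. Adding $k$ to $f(p+i)$ is right multiplication by an element $h$ with $|h|\le(2\ell+1)k$, and it maps $F\setminus E_i$ injectively into $E_i\cup(G\setminus F)$. Therefore
\[
\tfrac12\#F\le\#(Fh\setminus F)\le|h|\,\#\partial F\le(2\ell+1)k\,\#\partial F.\qedhere
\]
\end{proof}

\section{Controlled coarse homology of a metric measure space}\label{hom}

An \emph{$\varepsilon$-net} is a maximal set $\Gamma\subseteq X$ of points at mutual distances at least $\varepsilon$, together with a Borel partition $\{V_x\}_{x\in\Gamma}$ of $X$ such that
\[
B(x,\varepsilon/2)\subseteq V_x\subseteq B(x,\varepsilon).
\]
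Such a partition always exists. Indeed, $\Gamma$ is countable and the balls $B(x,\varepsilon/2)$ are disjoint, and each remaining point can be assigned to the first $x\in\Gamma$ at distance less than $\varepsilon$ from it. Bounded subsets of $\Gamma$ may be infinite. Put
\[
d\nu(z)=\varrho(|z|)\,d\mu(z),\qquad m(x)=\mu(V_x),\qquad n(x)=\nu(V_x).
\]
Then $0<m\le n$, and $n$ is summable over bounded subsets of $\Gamma$.

The \emph{propagation} $P(c)$ of $c\colon\Gamma^{q+1}\to\R$ is the supremum of $\max_{i,j}d(x_i,x_j)$ over the tuples at which $c\ne0$. Let $C_q^\varrho(\Gamma,\mu)$ be the space of alternating functions $c\colon\Gamma^{q+1}\to\R$ with $P(c)<\infty$ and
\[
\|c\|:=\sup_{x\in\Gamma}\frac1{n(x)}\sum_{x_1,\dots,x_q\in\Gamma}|c(x,x_1,\dots,x_q)|<\infty.
\]
So we bound the total mass of a chain at each vertex, whereas \cite{NS,OS1} bound individual coefficients. On alternating functions the simplicial boundary operator reads
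\[
\partial c(x_0,\dots,x_{q-1})=(q+1)\sum_{y\in\Gamma}c(y,x_0,\dots,x_{q-1}).
\]
We have $\|\partial c\|\le(q+1)\|c\|$ and $P(\partial c)\le P(c)$. Also $\partial\partial=0$, by antisymmetry and absolute convergence. The homology of this complex is $H_*^\varrho(\Gamma,\mu)$. The \emph{fundamental cycle} is $m$, and its class is denoted by $[\mu]$. Finally,
\[
\Fill^\varrho(\Gamma,r)=\inf\{\|c\|\colon c\in C_1^\varrho(\Gamma,\mu),\ \partial c=m,\ P(c)\le r\},
\]
with $\inf\emptyset=\infty$. Thus $[\mu]=0$ exactly when $\Fill^\varrho(\Gamma,r)<\infty$ for some $r$.

If $c\in C_1^\varrho(\Gamma,\mu)$ and $\sum_x|v(x)|n(x)<\infty$, then
\begin{equation}\label{parts}
\sum_xv(x)\,\partial c(x)=\sum_{x,y}c(x,y)\big(v(y)-v(x)\big),
\end{equation}
with absolutely convergent sums. Call $g\colon\Gamma\to[0,\infty)$ an \emph{$r$-gradient} of $v\colon\Gamma\to\R$ if
\[
|v(x)-v(y)|\le g(x)+g(y)\qquad\text{whenever }d(x,y)\le r.
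\]
This is Haj{\l}asz's gradient \cite{H} restricted to one scale. The next lemma shows that it is dual to our norm. The use of the Hahn--Banach theorem in this context goes back to \cite{BW,NS}.

\begin{lemma}\label{duality}
Let $b\in C_0^\varrho(\Gamma,\mu)$ be non-negative and let $r,K>0$. The following are equivalent:
\begin{enumerate}
\item[(1)] $b=\partial c$ for some $c\in C_1^\varrho(\Gamma,\mu)$ with $P(c)\le r$ and $\|c\|\le K$;
\item[(2)] $\sum_xv(x)b(x)\le2K\sum_xg(x)n(x)$ for every finitely supported $v\ge0$ and every $r$-gradient $g$ of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) holds, then \eqref{parts} gives
\[
\sum vb\le\sum_{x,y}|c(x,y)|\big(g(x)+g(y)\big)\le2K\sum gn.
\]

Assume (2). It then holds for $v$ of arbitrary sign, since an $r$-gradient of $v$ is one of $|v|$. Let $\mathcal K$ be the set of $1$-chains with $P(c)\le r$ and $\|c\|\le K$. It is convex, and it is compact for pointwise convergence by Tychonoff's theorem and Fatou's lemma. On $\mathcal K$ we have $|c(y,x)|\le Kn(y)$, and $n$ is summable over $\overline B(x,r)\cap\Gamma$. By dominated convergence, $\partial\colon\mathcal K\to\R^\Gamma$ is continuous for the product topology. Hence $\partial\mathcal K$ is compact and convex. By the Hahn--Banach theorem it suffices to prove
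\begin{equation}\label{sep}
\sum vb\le\sigma:=\sup_{c\in\mathcal K}\sum v\,\partial c
\end{equation}
for each finitely supported $v\colon\Gamma\to\R$.

Let $T$ be the set of points of $\Gamma$ at distance at most $r$ from $\operatorname{supp}v$. Given $\eta>0$, choose a finite $F$ with $\operatorname{supp}v\subseteq F\subseteq T$ and $\sum_{T\setminus F}n<\eta$. Let $E$ be the set of unordered pairs of distinct points of $F$ at distance at most $r$. Consider the finite linear program
\[
\text{maximise}\sum_{\{x,y\}\in E}a_{xy}|v(x)-v(y)|\quad\text{subject to}\quad a\ge0,\quad\sum_{y\colon\{x,y\}\in E}a_{xy}\le n(x)\ \ (x\in F).
\]
It is feasible and bounded. Let $a$ be a maximiser and $W$ the maximum. By linear programming duality there is $g\colon F\to[0,\infty)$ with $\sum_Fgn=W$ and $g(x)+g(y)\ge|v(x)-v(y)|$ on $E$.

Put $c(x,y)=Ka_{xy}\operatorname{sign}(v(y)-v(x))$ for $\{x,y\}\in E$, and $c=0$ elsewhere. Then $c\in\mathcal K$, so $2KW\le\sigma$ by \eqref{parts}. Extend $g$ by $\max|v|$ on $T\setminus F$ and by $0$ outside $T$. The extension is an $r$-gradient of $v$. Indeed, if $d(x,y)\le r$, $y\notin F$ and $v(x)\ne v(y)$, then $v(y)=0$ and $y\in T\setminus F$. Now (2) gives
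\[
\sum vb\le2K\big(W+\eta\max|v|\big)\le\sigma+2K\eta\max|v|.
\]
Letting $\eta\to0$ proves \eqref{sep}.
\end{proof}

\begin{remark}\label{compare}\normalfont
By Lemma \ref{duality}, of two comparable non-negative $0$-chains either both bound or neither does. Replacing $\mu$ by a comparable measure therefore affects neither the chain groups nor the vanishing of $[\mu]$.

Suppose that $\mu$ is uniform. Then every net $\Gamma$ is a quasi-lattice, $m$ is comparable to $1$, and $n(x)$ is comparable to $\varrho(|x|)$. For $c$ of finite propagation, $\|c\|<\infty$ then means that $|c(x_0,\dots,x_q)|\le C\varrho(\max_i|x_i|)$ for some $C$. This is the defining condition in \cite{NS}. So $H_*^\varrho(\Gamma,\mu)=H_*^\varrho(\Gamma)$, and $[\mu]$ vanishes if and only if the class $[\Gamma]$ of the constant function $1$ does. The latter condition is the same for all quasi-lattices of $X$ \cite[Section 2]{K}.
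\end{remark}

The proof of the next lemma adapts the transport operator of \cite{OS1}. Taking $X'=X$ and $\pi$ on the diagonal, it shows in particular that the vanishing of $[\mu]$ never depends on the net.

\begin{lemma}\label{transport}
Let $\Gamma$ and $\Gamma'$ be nets in measured quasi-isometric spaces $X$ and $X'$. If $[\mu]=0$ in $H_0^\varrho(\Gamma,\mu)$, then $[\mu']=0$ in $H_0^\varrho(\Gamma',\mu')$.
\end{lemma}
\begin{proof}
By Remark \ref{compare} we may assume that $\pi$ has marginals $\mu$ and $\mu'$. Put $T(x,x')=\pi(V_x\times V'_{x'})/m(x)$. Then
\[
\sum_{x'}T(x,x')=1,\qquad\sum_xT(x,x')m(x)=m'(x').
\]
The distance $d'(f(x),x')$ is bounded on the pairs with $T(x,x')>0$. For these pairs $|x|\le A(1+|x'|)$ with a fixed $A$, and so $n(x)/m(x)\le Cn'(x')/m'(x')$ by \eqref{control}. Given $c$ with $\partial c=m$, let
\[
c'(x',y')=\sum_{x,y}T(x,x')T(y,y')c(x,y).
\]
The series converges absolutely, and
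\[
\sum_{y'}|c'(x',y')|\le\|c\|\sum_xT(x,x')n(x)\le C\|c\|\,n'(x').
\]
The function $c'$ is alternating and has finite propagation. Finally, $\partial c'(y')=\sum_yT(y,y')\,\partial c(y)=m'(y')$.
\end{proof}

\section{Discretisation and smoothing without doubling}\label{disc}

For a Lipschitz function $u$, let $\Lip(u;A)$ be its Lipschitz constant on $A$, and let $\lipa u(z)=\lim_{s\to0}\Lip(u;B(z,s))$. Then $|\nabla u|\le\lipa u$ almost everywhere. For $u\in N_b^{1,1}(X)$ and bounded Lipschitz $\varphi\ge0$ we also have, almost everywhere,
\begin{equation}\label{leibniz}
|\nabla|u||\le|\nabla u|,\qquad|\nabla(\varphi u)|\le\varphi|\nabla u|+|u|\lipa\varphi;
\end{equation}
see \cite[Sections 6.2 and 6.3]{HKST}.

\subsection{From chains to the Sobolev inequality}

The usual discretisation compares the means of a function over neighbouring balls, and this is where doubling enters. Our norm makes it unnecessary, because a chain carries little mass through a cell of small measure.

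\begin{proposition}\label{onescale}
Suppose that $X$ has a quasi-lattice and supports a large-scale Poincar\'e inequality. If $[\mu]=0$ in $H_0^\varrho(\Gamma,\mu)$ for some $\varepsilon$-net $\Gamma$, then $X$ satisfies $\Sob$.
\end{proposition}
\begin{proof}
Let $\partial c=m$, and let $\Lambda$ be a quasi-lattice with data $D$ and $N$. Choose $R\ge D+P(c)+\varepsilon$ for which \eqref{P} holds. For $p\in\Lambda$ put $B_p=B(p,R)$ and $\Gamma_p=\{x\in\Gamma\colon V_x\subseteq B_p\}$. If $c(x,y)\ne0$, then $x$ and $y$ belong to a common $\Gamma_p$.

By \eqref{leibniz} it suffices to consider non-negative $u\in N_b^{1,1}(X)$. Let $v(x)=u_{V_x}$. Then $\sum vm=\int u\,d\mu$. Also $\sum vn<\infty$, because $n/m$ is bounded on the bounded set $\operatorname{supp}v$. By \eqref{parts},
\begin{align*}
\int_Xu\,d\mu
&\le\sum_{p\in\Lambda}\sum_{x,y\in\Gamma_p}|c(x,y)|\big(|v(x)-u_{B_p}|+|v(y)-u_{B_p}|\big)\\
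&\le2\|c\|\sum_{p\in\Lambda}\sum_{x\in\Gamma_p}n(x)\,|v(x)-u_{B_p}|.
\end{align*}
For $x\in\Gamma_p$ we have $n(x)\le\varrho(|p|+R)m(x)$ and $m(x)|v(x)-u_{B_p}|\le\int_{V_x}|u-u_{B_p}|\,d\mu$. The cells are disjoint, so \eqref{P} yields
\[
\int_Xu\,d\mu\le2\|c\|\,C_R\sum_{p\in\Lambda}\varrho(|p|+R)\int_{B(p,R')}|\nabla u|\,d\mu.
\]
If $z\in B(p,R')$, then $\varrho(|p|+R)\le L(R+R')\varrho(|z|)$. Each $z$ lies in at most $N(R')$ of these balls. Hence $C_S^\varrho\le2\|c\|\,C_R\,L(R+R')N(R')$.
\end{proof}

In the absence of a Poincar\'e inequality we let the propagation tend to zero. We need the case $p=1$ of the following theorem of Eriksson-Bique.

\begin{cited}[{\cite[Theorem 1.1]{EB}}]
Let $X$ be complete and separable, let $\mu$ be a Radon measure that is positive and finite on balls, and let $1\le p<\infty$. For every $u\in N^{1,p}(X)$ there are boundedly supported Lipschitz functions $u_i$ such that, in $L^p(\mu)$, $u_i$ converges to $u$ and $\lipa u_i$ converges to the minimal $p$-weak upper gradient of $u$.
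\end{cited}

It applies to every complete metric measure space, since a locally finite Borel measure on a complete separable metric space is Radon.

\begin{proposition}\label{allscales}
Let $X$ be complete, and let $\Gamma_r$ be $\varepsilon_r$-nets with $\varepsilon_r\to0$ as $r\to0$. Then
\[
C_S^\varrho\le\liminf_{r\to0}\,r\Fill^\varrho(\Gamma_r,r).
\]
\end{proposition}
\begin{proof}
We may assume that the lower limit is finite. Let $A$ be any larger number. Along a sequence $r\to0$ there are $1$-chains $c_r$ on $\Gamma_r$ with $\partial c_r=m_r$, $P(c_r)\le r$ and $r\|c_r\|\le A$, where $m_r$ is the fundamental cycle of $\Gamma_r$. Let $u$ be Lipschitz with bounded support. Applying \eqref{parts} to the restriction of $|u|$ to $\Gamma_r$, we obtain
\begin{align*}
\sum_{x\in\Gamma_r}|u(x)|\,m_r(x)
&\le r\sum_{x\in\Gamma_r}\Lip\big(u;\overline B(x,r)\big)\sum_{y\in\Gamma_r}|c_r(x,y)|\\
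&\le A\int_X\Lip\big(u;B(z,r+\varepsilon_r)\big)\,d\nu(z).
\end{align*}
The left-hand side tends to $\int|u|\,d\mu$. The integrands on the right are lower semicontinuous, uniformly bounded, and supported in a fixed bounded set. Dominated convergence gives
\begin{equation}\label{lipineq}
\int_X|u|\,d\mu\le A\int_X\lipa u\,d\nu.
\end{equation}

Now let $u\in N_b^{1,1}(X)$ and take $u_i$ from the theorem above. Choose a boundedly supported Lipschitz function $\chi\colon X\to[0,1]$ that equals $1$ on a neighbourhood of the support of $u$. By \eqref{lipineq},
\[
\int_X|\chi u_i|\,d\mu\le A\int_X\big(\chi\lipa u_i+|u_i|\lipa\chi\big)\,d\nu.
\]
The weight $\varrho(|\cdot|)$ is bounded on the support of $\chi$, and $|u|\lipa\chi=0$. Letting $i\to\infty$ gives $\int|u|\,d\mu\le A\int|\nabla u|\,d\nu$.
\end{proof}

\subsection{From the Sobolev inequality to chains}

Smoothing by a partition of unity, as in \cite{K}, relies on bounded overlap and loses a constant. We smooth each level set separately instead. For the passage to gradients at a fixed scale, and the associated co-area formula, compare \cite{T}.

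\begin{lemma}\label{smoothing}
Let $\Gamma$ be an $\varepsilon$-net and let $0<s<r-2\varepsilon$. Let $v\colon\Gamma\to[0,\infty)$ be finitely supported, with $r$-gradient $g$. Then there is a boundedly supported Lipschitz function $u\colon X\to[0,\infty)$ such that
\[
u(z)\ge v(x)-g(x)\quad\text{and}\quad\lipa u(z)\le\frac{2g(x)}s\qquad\text{for all }x\in\Gamma,\ z\in V_x.
\]
\end{lemma}
\begin{proof}
Define $a_\pm(z)=v(x)\pm g(x)$ for $z\in V_x$. If $d(z,z')\le r-2\varepsilon$, the centres of the cells containing $z$ and $z'$ are at distance at most $r$. Hence
\begin{equation}\label{order}
a_-(z')\le a_+(z)\qquad\text{whenever }d(z,z')\le r-2\varepsilon.
\end{equation}
Write $r-2\varepsilon=s+2\eta$. Let $\theta$ equal $1$ on $[0,\eta]$ and $0$ on $[s+\eta,\infty]$, and be affine in between. For $t>0$ put
\[
A_t=\{a_->t\},\qquad h_t=\theta\big(d(\cdot,A_t)\big),\qquad u=\int_0^\infty h_t\,dt,
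\]
where $d(\cdot,\emptyset)=\infty$. The functions $h_t$ are $1/s$-Lipschitz and non-increasing in $t$. The sets $A_t$ lie in a fixed bounded set and are empty for $t\ge\max v$. So $u$ is well defined, Lipschitz and boundedly supported.

Fix $z\in X$. If $0<t<a_-(z)$, then $z\in A_t$, and $h_t=1$ on $B(z,\eta)$. Thus $u(z)\ge a_-(z)$. If $t>a_+(z)$, then $d(z,A_t)\ge s+2\eta$ by \eqref{order}, and $h_t=0$ on $B(z,\eta)$. Therefore $h_t$ can be non-constant on $B(z,\eta)$ only for $t\in[a_-(z),a_+(z)]$, and
\[
\Lip\big(u;B(z,\eta)\big)\le\frac{a_+(z)-a_-(z)}s.\qedhere
\]
\end{proof}

\begin{proposition}\label{fill}
If $X$ satisfies $\Sob$, $\Gamma$ is an $\varepsilon$-net and $r>2\varepsilon$, then
\[
\Fill^\varrho(\Gamma,r)\le\frac12+\frac{C_S^\varrho}{r-2\varepsilon}.
\]
\end{proposition}
\begin{proof}
Let $v\ge0$ be finitely supported with $r$-gradient $g$, and take $s$ and $u$ as in Lemma \ref{smoothing}. Since $m\le n$,
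\[
\sum vm\le\int_Xu\,d\mu+\sum gm\le C_S^\varrho\int_X\lipa u\,d\nu+\sum gn\le\Big(\frac{2C_S^\varrho}s+1\Big)\sum gn.
\]
Let $s\to r-2\varepsilon$ and apply Lemma \ref{duality} with $b=m$.
\end{proof}

\subsection{The characterisation and its hypotheses}

\begin{proof}[Proof of Theorem A]
Part (1) is Proposition \ref{fill}. Part (2) follows from part (1) and Proposition \ref{onescale}. For part (3), Proposition \ref{allscales} bounds the lower limit from below by $C_S^\varrho$. If $C_S^\varrho<\infty$, part (1) and $\varepsilon_r/r\to0$ bound the upper limit from above by $C_S^\varrho$.
\end{proof}

Together with Remark \ref{compare}, the following standard chaining argument shows that Theorem A(2) contains \cite[Theorem A]{K}.

\begin{lemma}\label{chaining}
Let $X$ be quasiconvex and locally doubling, and suppose that it supports a local weak $(1,1)$-Poincar\'e inequality. Then $X$ has a quasi-lattice and supports a large-scale Poincar\'e inequality.
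\end{lemma}
\begin{proof}
Let $s=R_P/4$ and let $\Lambda$ be an $s$-net. By local doubling, two balls of given radii whose centres are within a given distance have comparable measures. As the balls $B(p,s/2)$, $p\in\Lambda$, are disjoint, $\Lambda$ is a quasi-lattice. Put $B_p=B(p,4s)$ and $B_p^*=B(p,4\tau s)$. The local inequality gives
\[
\int_{B_p}|u-u_{B_p}|\,d\mu\le C_PR_P\int_{B_p^*}|\nabla u|\,d\mu.
\]
If $p,q\in\Lambda$ and $d(p,q)\le3s$, then $B(p,s)\subseteq B_p\cap B_q$, and so
\[
\mu(B(p,s))\,|u_{B_p}-u_{B_q}|\le2C_PR_P\int_{B_p^*\cup B_q^*}|\nabla u|\,d\mu.
\]
Let $B=B(z,R)$ and $\Lambda_B=\Lambda\cap B(z,R+s)$, and fix $p_0\in\Lambda_B$. For $p\in\Lambda_B$, subdivide a path of length at most $2Q(R+s)$ from $p_0$ to $p$ into pieces of length at most $s$. This yields $p_0,\dots,p_k=p$ in $\Lambda$ with $d(p_i,p_{i+1})\le3s$ and $k\le2Q(R+s)/s+1$. All the balls $B_{p_i}^*$ lie in $B(z,R')$, and $\mu(B_p)\le C\mu(B(p_i,s))$, with $R'$ and $C$ independent of $z$ and $p$. The two displayed estimates give
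\[
\int_{B_p}|u-u_{B_{p_0}}|\,d\mu\le C'\int_{B(z,R')}|\nabla u|\,d\mu.
\]
The balls $B_p$, $p\in\Lambda_B$, cover $B$, and there are at most $N(R+s)$ of them. Since $\int_B|u-u_B|\,d\mu\le2\int_B|u-u_{B_{p_0}}|\,d\mu$, we obtain \eqref{P}.
\end{proof}

\begin{remark}\label{needed}\normalfont
(a) The line with any positive, continuous, monotone density $w$, such as $e^{x^3}$, satisfies the hypotheses of Theorem A(2). Indeed, if $b$ is the endpoint of an interval $I$ at which $w$ is largest, then $\int_I|u-u(b)|w\,dx\le|I|\int_I|u'|w\,dx$.

(b) The Poincar\'e inequality cannot be omitted from Theorem A(2). The line with density $d(x,\Z)$ is complete, geodesic and uniform, and $[\Z]=0$ for linear $\varrho$. For $u_\eta=\min\{1,d(\cdot,\R\setminus[0,1])/\eta\}$ we have $\int u_\eta\,d\mu\to1/4$ and $\int|\nabla u_\eta|\,d\mu\le\eta$ as $\eta\to0$. So $\Sob$ fails for every $\varrho$.

(c) Completeness cannot be omitted from Theorem A(3). With Lebesgue measure, $\R$ and $\R\setminus\Z$ have the same filling numbers for nets of $\R$ that avoid $\Z$. The first space satisfies $\Slin$. In the second, the characteristic function of $(0,1)$ has upper gradient zero.
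\end{remark}

\section{Localisation and the optimal weight}\label{weight}

Both parts of Theorem B are proved by cutting a function into annular pieces and absorbing the error made by the cut-offs. This is an $L^1$ analogue of the IMS localisation method of spectral theory; see \cite{Simon}. In the first proposition we choose on each annulus between the inequality for a ball and the linearly weighted inequality.

\begin{proposition}\label{local}
Suppose that $X$ satisfies $\Slin$ with constant $C_0$. Then \eqref{best} holds with $C=2e^{12C_0}$.
\end{proposition}
\begin{proof}
Put $t(x)=1+|x|$ and $h=6C_0$. For integers $k\ge0$ let
\[
\varphi_k=\max\Big\{0,\,1-\Big|\frac{\log t}h-k\Big|\Big\},\qquad R_k=e^{(k+1)h},\qquad A_k=\{e^{-2h}R_k\le t\le R_k\}.
\]
Then $\sum_k\varphi_k=1$, the function $\varphi_k$ vanishes outside $A_k\subseteq B(o,R_k)$, and $\lipa\varphi_k\le(ht)^{-1}\chi_{A_k}$. Each point lies in at most three of the sets $A_k$. Define a function $w_k$ on $X$ by
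\[
w_k=\begin{cases}J(R_k)&\text{if }J(R_k)\le C_0e^{-2h}R_k,\\ C_0t&\text{otherwise.}\end{cases}
\]
In both cases we have, on $A_k$,
\[
w_k\le C_0t\qquad\text{and}\qquad w_k\le e^{2h}J(R_k)\le e^{2h}J(e^{2h}t).
\]
Let $u\in N_b^{1,1}(X)$. Apply to $\varphi_ku$ the definition of $J(R_k)$ in the first case and $\Slin$ in the second. With \eqref{leibniz} this gives
\[
\int_X\varphi_k|u|\,d\mu\le\int_X|\nabla(\varphi_ku)|\,w_k\,d\mu\le e^{2h}\int_X\varphi_k|\nabla u|\,J(e^{2h}t)\,d\mu+\frac{C_0}h\int_{A_k}|u|\,d\mu.
\]
Summing over $k$, we get
\[
\int_X|u|\,d\mu\le e^{2h}\int_X|\nabla u|\,J(e^{2h}t)\,d\mu+\frac12\int_X|u|\,d\mu.
\]
The last term is finite and can be absorbed.
\end{proof}

\begin{proposition}\label{threshold}
If $\limsup_{R\to\infty}J(R)/R<\kappa_0$, then $X$ satisfies $\Slin$.
\end{proposition}
\begin{proof}
Choose $0<\kappa<\kappa_0$ and $T\ge1$ such that $J(R)\le\kappa R$ for $R\ge T$. Choose $\lambda>1$ with $\kappa(\lambda+1)<\log\lambda$. For smooth $\theta\ge0$ with compact support in $(1,\lambda)$ put
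\[
I_0=\int_1^\lambda\theta(s)\,\frac{ds}s,\qquad I_1=\int_1^\lambda|\theta'(s)|\,\frac{ds}s.
\]
Let $\theta$ increase from $0$ to $1$ on a short interval next to $1$, decrease to $0$ on a short interval next to $\lambda$, and equal $1$ in between. As these intervals shrink, $I_0\to\log\lambda$ and $I_1\to1+1/\lambda$. We may thus fix $\theta$ with $\kappa\lambda I_1<I_0$.

Put $t(x)=T+|x|$, and let $u\in N_b^{1,1}(X)$ and $a>0$. The function $\theta(t/a)u$ vanishes outside $B(o,\lambda a)$, and it is identically zero if $\lambda a\le T$. Hence, for every $a>0$,
\[
\int_X\theta(t/a)|u|\,d\mu\le\kappa\lambda\int_X\Big(a\,\theta(t/a)|\nabla u|+|\theta'(t/a)|\,|u|\Big)\,d\mu.
\]
Note that $a\le t$ wherever $\theta(t/a)\ne0$. Integrating with respect to $da/a$ and using Tonelli's theorem, we find
\[
(I_0-\kappa\lambda I_1)\int_X|u|\,d\mu\le\kappa\lambda I_0\int_X|\nabla u|(x)\,(T+|x|)\,d\mu(x).\qedhere
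\]
\end{proof}

\begin{example}\label{sharp}
Let $X=\R$, $o=0$ and $d\mu=w\,dx$, where $w(x)=e^{-x}$ for $x\le0$ and $w(x)=1/(1+x)$ for $x\ge0$. Then $\limsup_{R\to\infty}J(R)/R=\kappa_0$, and $\Slin$ fails.
\end{example}
\begin{proof}
For $b>0$ and $u=\max\{0,1-d(\cdot,[0,b])\}$ we have
\[
\int u\,d\mu\ge\log(1+b),\qquad\int|u'|(1+|x|)\,d\mu\le2e+1.
\]
So $\Slin$ fails, and the upper limit is at least $\kappa_0$ by Proposition \ref{threshold}. By the co-area formula on the line,
\[
J(R)\le\sup_{-R\le a<b\le R}\frac{\mu([a,b])}{w(a)+w(b)}.
\]
If $a<0$, then $w(a)\ge1$ and $\mu([a,b])\le w(a)+\log(1+R)$, so the quotient is at most $1+\log(1+R)$. If $a\ge0$, put $\lambda=(1+b)/(1+a)$. The quotient then equals $(1+b)\log\lambda/(\lambda+1)\le\kappa_0(1+R)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Inequality \eqref{best} is Proposition \ref{local}. If $J=O(\varrho)$, then $J(C(1+t))=O(\varrho(t))$ by \eqref{control}, so \eqref{best} implies $\Sob$. Conversely, $\Sob$ gives $J\le C_S^\varrho\,\varrho$ in any space. This proves (1). Part (2) consists of Proposition \ref{threshold} and Example \ref{sharp}. Finally, if $\varrho(t)=o(t)$ and $J=O(\varrho)$, then $J(R)/R\to0$, and $\Sob$ follows from (2) and (1).
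\end{proof}

\end{document}
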